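\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{thmintro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lc}{\leq_{\mathrm{cvx}}}
\newcommand{\CAT}{\mathrm{CAT}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A sharp Brenier--Strassen theorem on $\CAT(\kappa)$ spaces]{A sharp Brenier--Strassen theorem on $\CAT(\kappa)$ spaces without localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $W_2$-projections in convex order on a complete separable $\CAT(\kappa)$ space with $\kappa>0$. Gozlan, Malamut and Ohta proved that the optimal map is $1/2$-H\"older when all distances between the two supports are at most some $\ep<\pi/(2\sqrt\kappa)$. We prove a sharp two-point inequality which holds for every optimal plan between arbitrary measures of finite second moment. It shows that an optimal plan is a locally Lipschitz map wherever it moves mass by less than $\pi/(2\sqrt\kappa)$. In the setting of Gozlan, Malamut and Ohta, we find the optimal Lipschitz constant $1/\cos(\sqrt\kappa\,\ep)$. We obtain existence and uniqueness under two more general conditions, one of which puts no bound on the size of the supports, and a duality formula with attainment for all pairs of measures. Examples show that existence, uniqueness and the map property can each fail beyond our conditions.
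\end{abstract}

\maketitle

\section*{Introduction}

This article determines how much of the Brenier--Strassen theorem survives under a positive upper curvature bound, and with which constants.

Let $(E,d)$ be a complete separable geodesic space. Let $\mathcal P_2(E)$ be the set of Borel probability measures of finite second moment, equipped with the quadratic Wasserstein distance $W_2$. We write $\eta\lc\nu$ if $\int g\,d\eta\le\int g\,d\nu$ for every lower semicontinuous (l.s.c.) function $g:E\to[0,+\infty]$ which is convex along all geodesics. Given $\mu,\nu\in\mathcal P_2(E)$, set
\[
\W:=\inf\{W_2(\mu,\eta):\eta\in\mathcal P_2(E),\ \eta\lc\nu\}.
\]
A minimizer is called a \emph{projection} of $\mu$. A probability measure $\gamma$ on $E\times E$ is an \emph{admissible plan} if its first marginal is $\mu$ and its second marginal is some $\eta\in\mathcal P_2(E)$ with $\eta\lc\nu$. It is \emph{optimal} if moreover $\int d^2\,d\gamma=\W^2$. The optimal plans are thus the $W_2$-optimal couplings of $\mu$ with its projections.

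In Euclidean space the projection exists and is unique \cite{ACJ20,GJ20}, and Gozlan and Juillet \cite{GJ20} showed that the optimal plan is induced by a $1$-Lipschitz map. Gozlan, Malamut and Ohta \cite{GMO26} extended these facts to $\CAT(0)$ spaces. They also treated $\CAT(\kappa)$ spaces with $\kappa>0$. Writing $D_\kappa:=\pi/\sqrt\kappa$, their assumption in that case amounts to
\begin{equation}\label{eq:loc}
\ep:=\sup\{d(x,y):x\in\supp\mu,\ y\in\supp\nu\}<D_\kappa/2 .
\end{equation}
Under \eqref{eq:loc} they proved existence, uniqueness and duality \cite[Theorem 2.1]{GMO26}, and $1/2$-H\"older continuity of the optimal map \cite[Theorem 3.4]{GMO26}.

Our first result is a Lipschitz estimate with no assumption on the measures.

\begin{thmintro}\label{thm:reg}
Let $(E,d)$ be a complete separable $\CAT(\kappa)$ space with $\kappa>0$, and let $\mu,\nu\in\mathcal P_2(E)$. Suppose that each of $(x_1,y_1)$, $(x_2,y_2)$ lies in the support of an optimal plan, and put $r_i:=d(x_i,y_i)$. Then
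\begin{equation}\label{eq:lin}
\Bigl(1-\frac{r_1+r_2}{D_\kappa}\Bigr)\,d(y_1,y_2)\le d(x_1,x_2)
\end{equation}
and
\begin{equation}\label{eq:harnack}
r_2\le 3r_1+d(x_1,x_2).
\end{equation}
If $r_1+r_2+d(x_1,x_2)<D_\kappa$, then more precisely
\begin{equation}\label{eq:sine}
\cos\Bigl(\frac{\sqrt\kappa}{2}(r_1+r_2)\Bigr)\sin\Bigl(\frac{\sqrt\kappa}{2}\,d(y_1,y_2)\Bigr)\le\sin\Bigl(\frac{\sqrt\kappa}{2}\,d(x_1,x_2)\Bigr).
\end{equation}
\end{thmintro}

By \eqref{eq:lin}, on the set $\{d\le R\}$ with $R<D_\kappa/2$, all optimal plans lie on the graph of a single map, with Lipschitz constant $D_\kappa/(D_\kappa-2R)$. This constant is optimal for every $R$, and equality can occur in \eqref{eq:sine}. Taking $x_1=x_2$ in \eqref{eq:lin} and \eqref{eq:harnack} shows that the mass at a point cannot split as soon as part of it travels less than $D_\kappa/4$. This threshold is optimal too. Since a $\CAT(0)$ space is $\CAT(\kappa)$ for all $\kappa>0$, letting $\kappa\to0$ in \eqref{eq:lin} recovers the $1$-Lipschitz bound of \cite{GJ20,GMO26}.

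The second result gives existence and uniqueness beyond \eqref{eq:loc}.

\begin{thmintro}\label{thm:exist}
Let $E,\mu,\nu$ be as in Theorem \ref{thm:reg}, and assume one of the following.
\begin{itemize}
\item[(a)] $d(x,y)<D_\kappa/2$ for $\mu\otimes\nu$-almost every $(x,y)$.
\item[(b)] There are $\rho\ge0$ and $m>0$ such that $\mu(\overline B(x,\rho))\ge m$ for all $x\in\supp\mu$, and $4w+5\rho<D_\kappa$, where $w:=\W/\sqrt m$.
\end{itemize}
Then the following hold.
\begin{enumerate}
\item The projection and the optimal plan exist and are unique. The plan is induced by a locally Lipschitz map $T$ defined on a set of full $\mu$-measure.
\item Under \textup{(b)}, $T$ is defined on $\supp\mu$, moves points by at most
\[
R:=w+\rho+\frac{D_\kappa\,\rho}{D_\kappa-4w-\rho}<\frac{D_\kappa}2,
\]
and is $D_\kappa/(D_\kappa-2R)$-Lipschitz.
\item Under \eqref{eq:loc}, which implies \textup{(a)}, $T$ has a version on $\supp\mu$ with Lipschitz constant $1/\cos(\sqrt\kappa\,\ep)$. This constant is optimal for every $\ep\in(0,D_\kappa/2)$.
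\end{enumerate}
\end{thmintro}

Since $\W\le W_2(\mu,\nu)$, condition (b) holds for any compactly supported $\mu$, of any diameter, and all $\nu$ in a $W_2$-neighbourhood of $\mu$. The Lipschitz constant then tends to $1$ as $\nu\to\mu$. Some condition is needed: on the sphere, uniqueness can fail when $d=D_\kappa/2$ on a set of arbitrarily small $\mu\otimes\nu$-measure, and the factor $4$ in (b) cannot be lowered. On a non-proper space there may be no projection at all.

The third result concerns duality. Call a function \emph{$D_\kappa$-convex} if it is convex along all geodesics of length $<D_\kappa$. Define the order $\preceq$ like $\lc$, but with $D_\kappa$-convex test functions, and set $Qf(x):=\inf_{y\in E}\{f(y)+d^2(x,y)\}$.

\begin{thmintro}\label{thm:dual}
Let $E,\mu,\nu$ be as in Theorem \ref{thm:reg}. Then
\begin{equation}\label{eq:dual}
\inf_{\eta\in\mathcal P_2(E),\ \eta\preceq\nu}W_2^2(\mu,\eta)=\max_f\Bigl\{\int_E Qf\,d\mu-\int_E f\,d\nu\Bigr\},
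\end{equation}
where $f:E\to\R\cup\{+\infty\}$ ranges over the $\nu$-integrable, l.s.c., $D_\kappa$-convex functions. Moreover:
\begin{enumerate}
\item If $\nu$ is concentrated on an open ball of radius $D_\kappa/2$, in particular under \textup{(a)}, then $\eta\preceq\nu$ is equivalent to $\eta\lc\nu$, and both sides of \eqref{eq:dual} equal $\W^2$.
\item For arbitrary $\mu,\nu$ and every optimal plan $\gamma$, there is a l.s.c.\ $D_\kappa$-convex function $f$ such that $y$ minimizes $f+d^2(x,\,\cdot\,)$ for $\gamma$-almost every $(x,y)$.
\end{enumerate}
\end{thmintro}

Even under (a), the maximum may fail to be attained among functions convex along all geodesics. We do not extend the weak transport formulation of \cite[Theorem 2.1]{GMO26} beyond \eqref{eq:loc}. It is false in general, and our proofs do not use it.

Several ideas below have precedents. Moving two target points towards each other along a geodesic is the idea behind \cite[Proposition 3.1]{GMO26}, where it is applied to kernels. We apply it directly to plans, with unequal weights. Four-point inequalities of Reshetnyak type on balls of radius $<D_\kappa/2$ were recently obtained by Boukhateb, Brunel and Stromme \cite{BBS26} and, as reported there, by Sch\"otz, with an optimal constant. Combining them with \cite[Proposition 3.1]{GMO26} is another route to a Lipschitz bound under \eqref{eq:loc}. That route needs $d^2(x_i,\,\cdot\,)$ to be convex on the whole segment $[y_1,y_2]$, which may fail in the setting of Theorem \ref{thm:reg}. Lipschitz bounds for nearest point projections in small $\CAT(\kappa)$ spaces appear in \cite{AFLN16}. The use of a lower mass bound to control displacements is in the spirit of \cite{BJR07}. Duality for projections in general stochastic orders is studied in \cite{KR24}, and finitely additive dual optimizers are used for classical transport in \cite{BLS12}.

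Section \ref{sec:prelim} collects the geometric facts we need and compares the two orders. Theorem \ref{thm:dual} is proved in Section \ref{sec:dual}, Theorem \ref{thm:reg} in Section \ref{sec:reg}, and Theorem \ref{thm:exist} in Section \ref{sec:exist}. Section \ref{sec:examples} contains the examples behind all the claims of optimality.

\section{$\CAT(\kappa)$ spaces and convex orders}\label{sec:prelim}

After rescaling the metric, we assume from now on that $\kappa=1$, so that $D_\kappa=\pi$. As in \cite{GMO26}, $\CAT(1)$ spaces are geodesic. Open and closed balls are denoted by $B(x,r)$ and $\overline B(x,r)$, and $\Sp$ is the unit sphere.

\subsection{Comparison geometry}

The geodesics $[0,1]\to E$ form a Polish space. By the Jankov--von Neumann theorem \cite[Theorem 18.1]{Kec95}, we may therefore fix a universally measurable choice of a geodesic $t\mapsto[y_1,y_2]_t$ from $y_1$ to $y_2$. We use four standard facts.

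\begin{itemize}
\item[(F1)] Points at distance $<\pi$ are joined by a unique geodesic, which depends continuously on its endpoints. Balls of radius $<\pi/2$ are convex \cite[Proposition II.1.4]{BH99}.
\item[(F2)] If the triangle $x,y_1,y_2$ has perimeter $<2\pi$ and $\theta:=d(y_1,y_2)>0$, then
\[
\cos d(x,[y_1,y_2]_t)\ge\frac{\sin((1-t)\theta)\cos d(x,y_1)+\sin(t\theta)\cos d(x,y_2)}{\sin\theta}.
\]
On $\Sp$ equality holds whenever $0<\theta<\pi$. This is the $\CAT(1)$ inequality.
\item[(F3)] For every quadrilateral in $E$ of perimeter $<2\pi$, there is a quadrilateral in $\Sp$ with the same four side lengths and with both diagonals at least as long \cite[Proposition II.1.11]{BH99}.
\item[(F4)] For $0<R<\pi/2$ there is $k_R>0$ such that, for all $x\in E$ and $y_1,y_2\in\overline B(x,R)$,
\[
d^2(x,[y_1,y_2]_t)\le(1-t)\,d^2(x,y_1)+t\,d^2(x,y_2)-\tfrac{k_R}{2}\,t(1-t)\,d^2(y_1,y_2);
\]
see \cite[Proposition 3.1]{Oh07}.
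\end{itemize}

\subsection{Two convex orders}

We use $\lc$ and $\preceq$ also for finite measures of equal mass. Both relations are transitive and compatible with sums, and $\eta\preceq\nu$ implies $\eta\lc\nu$. Replacing $f$ by $\max(f,-n)+n$ shows that the test functions may take negative values, provided their negative parts are integrable. Hence $\lc$ is the order used in \cite{GMO26}.

\begin{lem}\label{lem:barrier}
Suppose that $\nu(B(x,\pi/2))=1$. Then every $\eta\lc\nu$ is concentrated on $B(x,\pi/2)$ and satisfies $\eta\preceq\nu$. Moreover,
\[
\lim_{R\uparrow\pi/2}\ \sup_{\eta\lc\nu}\eta\bigl(d(x,\,\cdot\,)>R\bigr)=0 .
\]
\end{lem}

\begin{proof}
Choose $a_n\uparrow\pi/2$ with $0<a_n<\pi/2$ and $\nu(d(x,\,\cdot\,)>a_n)\le2^{-n}$, and put
\[
\chi(r):=\sum_{n\ge1}\frac{(r^2-a_n^2)_+}{\pi^2/4-a_n^2},\qquad g_0:=\chi(d(x,\,\cdot\,)).
\]
The function $\chi$ is nondecreasing, is finite exactly on $[0,\pi/2)$, and tends to $+\infty$ at $\pi/2$. The function $g_0$ is l.s.c., is convex by (F1) and (F4), and satisfies $\int g_0\,d\nu\le1$. If $\eta\lc\nu$, then $\int g_0\,d\eta\le1$. Hence $\eta(B(x,\pi/2))=1$ and $\eta(d(x,\,\cdot\,)>R)\le1/\chi(R)$.

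Now let $g\ge0$ be l.s.c.\ and $\pi$-convex, and let $\lambda>0$. Two points where $g+\lambda g_0$ is finite are at distance $<\pi$, so $g+\lambda g_0$ is convex along all geodesics. Therefore $\int g\,d\eta\le\int g\,d\nu+\lambda$. Let $\lambda\to0$.
\end{proof}

\section{A dual formulation}\label{sec:dual}

This section proves Theorem \ref{thm:dual}. Let $V$ denote the left hand side of \eqref{eq:dual}.

\subsection{Weak duality}

Let $f$ be as in \eqref{eq:dual}. The function $Qf$ is upper semicontinuous and bounded above by a function of quadratic growth, so $\int Qf\,d\mu\in[-\infty,+\infty)$. If this integral is finite, then $f\ge Qf(x_0)-d^2(x_0,\,\cdot\,)$ for some $x_0$ with $Qf(x_0)$ finite. Thus $\int f\,d\eta\le\int f\,d\nu$ for all $\eta\in\mathcal P_2(E)$ with $\eta\preceq\nu$. For any coupling $\gamma$ of $\mu$ and such an $\eta$, we get
\begin{equation}\label{eq:weak}
0\le\int\bigl\{f(y)+d^2(x,y)-Qf(x)\bigr\}\,d\gamma\le\int d^2\,d\gamma-\Bigl(\int Qf\,d\mu-\int f\,d\nu\Bigr).
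\end{equation}
It remains to find $f$ with $\int Qf\,d\mu-\int f\,d\nu\ge V$.

\subsection{Integrable multipliers}

Fix $o\in E$ and put $q:=2d^2(o,\,\cdot\,)$, so that $d^2(x,y)\le q(x)+q(y)$. Let $M:=\int q\,d\mu+\int q\,d\nu$. For nonnegative $(a,b)\in L^\infty(\mu)\times L^\infty(\nu)$, define
\[
\Psi(a,b):=\sup\Bigl\{\int qa'\,d\mu+\int qb'\,d\nu-\int d^2\,d\gamma\Bigr\}.
\]
The supremum is over $0\le a'\le a$, $0\le b'\le b$ and finite measures $\gamma$ of finite cost, with first marginal $a'\mu$ and second marginal $\preceq b'\nu$. The function $\Psi$ is finite, nonnegative, positively homogeneous and superadditive, hence concave.

We have $\Psi(1,1)\le M-V$. Indeed, given a competitor $(a',b',\gamma)$, add to $\gamma$ any coupling of $(1-a')\mu$ and $(1-b')\nu$. The result is a competitor for $V$, so
\[
V\le\int d^2\,d\gamma+\int q(1-a')\,d\mu+\int q(1-b')\,d\nu .
\]

The point $(1,1)$ is interior to the positive cone, so $\Psi$ has a supergradient $\Lambda$ there, by the Hahn--Banach theorem. Homogeneity gives $\Lambda(1,1)=\Psi(1,1)$, and then $\Lambda\ge\Psi\ge0$ on the positive cone.

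We apply the Yosida--Hewitt theorem \cite{YH52} to each component of $\Lambda$. It states that a positive linear functional on $L^\infty$ of a probability space is the sum of two positive functionals. The first is given by an $L^1$ density. The second vanishes on the indicators of an increasing sequence of sets whose measures tend to $1$. We obtain $u\in L^1(\mu)$, $v\in L^1(\nu)$ and increasing Borel sets $A_n,B_n$ with $\mu(A_n)\to1$, $\nu(B_n)\to1$, such that
\[
\int u\,d\mu+\int v\,d\nu\le M-V,\qquad \Lambda(a,b)=\int ua\,d\mu+\int vb\,d\nu ,
\]
the second relation holding whenever $a$ vanishes outside $A_n$ and $b$ vanishes outside $B_n$ for some $n$.

Call $a$ (resp.\ $b$) \emph{good} if it is a bounded probability density for $\mu$ (resp.\ $\nu$) vanishing outside some $A_n$ (resp.\ $B_n$). Put $\phi:=q-u$ and $h:=v-q$. Then
\begin{equation}\label{eq:value}
\int\phi\,d\mu-\int h\,d\nu\ge V .
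\end{equation}
If $a,b$ are good and $\eta\preceq b\nu$ has bounded support, then $\Lambda(a,b)\ge\Psi(a,b)$, tested with $\gamma=(a\mu)\otimes\eta$, gives
\begin{equation}\label{eq:constraint}
\int\phi a\,d\mu\le\int hb\,d\nu+\iint d^2(x,y)\,a(x)\,\mu(dx)\,\eta(dy).
\end{equation}

\subsection{Construction of the potential}

For $r>0$ and $y\in E$, set
\[
f_r(y):=\inf\Bigl\{\int hb\,d\nu:\ b\text{ good, and some }\eta\preceq b\nu\text{ is concentrated on }B(y,r)\Bigr\},
\]
and let $f:=\sup_{r>0}f_r=\lim_{r\downarrow0}f_r$. The function $f$ is l.s.c., because $f(y')\ge f_r(y')\ge f_{2r}(y)$ whenever $d(y,y')<r$.

\emph{Upper bound.} Let $(U_j)$ be a countable base of the topology. Discard the complement of $\bigcup_nB_n$, and all the $\nu$-null sets among the sets $U_j\cap B_n\cap\{h<c\}$ with $c\in\mathbb Q$. Let $y$ be a remaining point, $r>0$, and $c>h(y)$ rational. One of these sets contains $y$ and is contained in $B(y,r)$, and it has positive measure. Taking its normalized indicator as $b$, and $\eta=b\nu$, gives $f_r(y)\le c$. Hence $f\le h$ holds $\nu$-almost everywhere.

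\emph{Lower bound.} In the same way, for $\mu$-almost every $x$ and every $r>0$, there is a good $a$ vanishing outside $B(x,r)$ with $\int\phi a\,d\mu\ge\phi(x)-r$. By \eqref{eq:constraint},
\[
\phi(x)-r\le f_r(y)+\bigl(d(x,y)+2r\bigr)^2\qquad\text{for all }y\in E .
\]
Letting $r\to0$ gives $Qf\ge\phi$, $\mu$-almost everywhere. In particular $f\ge\phi(x_0)-d^2(x_0,\,\cdot\,)$ for some $x_0$, so $f>-\infty$ and $f\in L^1(\nu)$. By \eqref{eq:value}, $\int Qf\,d\mu-\int f\,d\nu\ge V$.

\emph{Convexity.} Let $d(y_0,y_1)<\pi$, $t\in(0,1)$, $y_t:=[y_0,y_1]_t$ and $r>0$. By (F1) there is $r'>0$ such that $d(y_0',y_1')<\pi$ and $[y_0',y_1']_t\in B(y_t,r)$ whenever $y_i'\in B(y_i,r')$. Let $(b_i,\eta_i)$ be competitors for $f_{r'}(y_i)$, $i=0,1$. The image $\eta_t$ of $\eta_0\otimes\eta_1$ under $[\,\cdot\,,\,\cdot\,]_t$ is concentrated on $B(y_t,r)$, and
\[
\eta_t\preceq(1-t)\eta_0+t\eta_1\preceq\bigl((1-t)b_0+tb_1\bigr)\nu .
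\]
The density on the right is good. Hence $f_r(y_t)\le(1-t)f(y_0)+tf(y_1)$, and letting $r\to0$ shows that $f$ is $\pi$-convex. This proves \eqref{eq:dual}.

\subsection{End of the proof of Theorem \ref{thm:dual}}

Item (1) follows from Lemma \ref{lem:barrier}. For item (2), let $\gamma$ be optimal, with second marginal $\bar\mu$. Every $\eta\preceq\bar\mu$ satisfies $\eta\lc\nu$, so $\inf_{\eta\preceq\bar\mu}W_2^2(\mu,\eta)=\W^2$. Take a maximizer $f$ in \eqref{eq:dual} for the pair $(\mu,\bar\mu)$. The right hand side of \eqref{eq:weak} for this pair is zero, so $f(y)+d^2(x,y)=Qf(x)$ holds $\gamma$-almost everywhere. \qed

\section{Regularity of optimal plans}\label{sec:reg}

For $z_1=(x_1,y_1)$ and $z_2=(x_2,y_2)$ in $E\times E$, we write
\[
r_i=d(x_i,y_i),\qquad \ell=d(x_1,x_2),\qquad\theta=d(y_1,y_2)
\]
for the side lengths of the quadrilateral $x_1y_1y_2x_2$. For $s,t\in(0,1]$, define
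\[
G_{s,t}(z_1,z_2):=\frac{r_1^2-d^2(x_1,[y_1,y_2]_s)}{s}+\frac{r_2^2-d^2(x_2,[y_1,y_2]_{1-t})}{t}.
\]
The \emph{excess} of an admissible plan $\gamma$ is $e(\gamma):=\int d^2\,d\gamma-\W^2\ge0$.

\subsection{An exchange inequality}

\begin{lem}\label{lem:exchange}
Let $\gamma$ be admissible and $s,t\in(0,1]$. Let $\Gamma$ be a positive measure on $(E\times E)^2$ whose two marginals satisfy $\Gamma_1/s+\Gamma_2/t\le\gamma$. Then $\int G_{s,t}\,d\Gamma\le e(\gamma)$. In particular,
\begin{equation}\label{eq:exchange}
\iint (G_{s,t})_+\,d\gamma\,d\gamma\le\Bigl(\frac1s+\frac1t\Bigr)e(\gamma).
\end{equation}
\end{lem}

\begin{proof}
Consider the positive measure
\[
\gamma':=\gamma-\frac{\Gamma_1}s-\frac{\Gamma_2}t+\frac1s\bigl(x_1,[y_1,y_2]_s\bigr)_\#\Gamma+\frac1t\bigl(x_2,[y_1,y_2]_{1-t}\bigr)_\#\Gamma .
\]
Its first marginal is $\mu$, and it has finite second moments. Every convex $g\ge0$ satisfies
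\[
\frac1s\,g([y_1,y_2]_s)+\frac1t\,g([y_1,y_2]_{1-t})\le\frac1s\,g(y_1)+\frac1t\,g(y_2).
\]
So the second marginal of $\gamma'$ is dominated by that of $\gamma$, and $\gamma'$ is admissible. The first claim follows from $0\le e(\gamma')=e(\gamma)-\int G_{s,t}\,d\Gamma$. For \eqref{eq:exchange}, take $\Gamma=\frac{st}{s+t}\mathbf 1_{\{G_{s,t}>0\}}\,\gamma\otimes\gamma$.
\end{proof}

\subsection{Key estimate for spherical quadrilaterals}

\begin{lem}\label{lem:sphere}
Let $x_1,y_1,x_2,y_2\in\Sp$ with $0<\theta<\pi$ and $r_1+r_2<\pi$. Let $\alpha_i\in[0,\pi]$ be the angle at $y_i$ between $[y_i,x_i]$ and the segment $[y_1,y_2]$, chosen arbitrarily if $r_i=0$. If
\begin{equation}\label{eq:angles}
r_1\cos\alpha_1+r_2\cos\alpha_2\le0,
\end{equation}
then $\cos\frac{r_1+r_2}2\,\sin\frac\theta2\le\sin\frac\ell2$.
\end{lem}

\begin{proof}
We may assume $r_1\ge r_2$ and $r_1>0$. Set
\begin{gather*}
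\sigma=\frac{r_1+r_2}2,\qquad\tau=\frac{r_1-r_2}2,\qquad S=\sin\frac\theta2,\qquad C=\cos\frac\theta2,\\
p=\frac{\cos\alpha_1+\cos\alpha_2}2,\qquad q=\frac{\cos\alpha_1-\cos\alpha_2}2,\qquad P=\sin r_1\sin r_2=\cos^2\tau-\cos^2\sigma .
\end{gather*}
Then $0\le\tau\le\sigma<\pi/2$, and \eqref{eq:angles} reads $\sigma p+\tau q\le0$.

Choose coordinates in which $y_1=(-S,C,0)$ and $y_2=(S,C,0)$. With $e_1=(C,S,0)$, $e_2=(-C,S,0)$ and $n=(0,0,1)$, we have
\[
x_i=\cos r_i\;y_i+\sin r_i\,(\cos\alpha_i\;e_i\pm\sin\alpha_i\;n).
\]
Taking the scalar product of $x_1$ and $x_2$ gives
\[
\cos\ell\le\cos r_1\cos r_2\cos\theta+H\sin\theta+P\,(\sin\alpha_1\sin\alpha_2-\cos\alpha_1\cos\alpha_2\cos\theta),
\]
where
\[
H:=\sin r_1\cos r_2\cos\alpha_1+\cos r_1\sin r_2\cos\alpha_2=p\sin2\sigma+q\sin2\tau .
\]
Since $\sin\alpha_1\sin\alpha_2\le1-p^2-q^2$ and $\cos\alpha_1\cos\alpha_2=p^2-q^2$, the factor multiplying $P$ is at most $1-2C^2p^2-2S^2q^2\le1-2S^2q^2$. Using also $\cos r_1\cos r_2=\cos^2\sigma-\sin^2\tau$ and $\cos r_1\cos r_2+P=\cos2\tau$, we obtain
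\begin{equation}\label{eq:remainder}
\sin^2\frac\ell2\ge S^2\cos^2\sigma+\bigl[C^2\sin^2\tau+S^2Pq^2-SCH\bigr].
\end{equation}

From $p\le-\tau q/\sigma$ and $\sin2\sigma\ge0$ we get $H\le Kq$, where $K:=\sin2\tau-\frac\tau\sigma\sin2\sigma$. As $(\sin x)/x$ decreases on $(0,\pi)$, we have $K\ge0$. As $(\tan x)/x$ increases on $(0,\pi/2)$, we have $\tau/\sigma\ge\tan\tau/\tan\sigma$. Therefore
\[
K\le2\sin\tau\cos\tau-2\tan\tau\cos^2\sigma=2P\tan\tau\le2\sqrt P\sin\tau,
\]
where the last step uses $\sqrt P\le\cos\tau$. Hence $H\le2\sqrt P\,|q|\sin\tau$, and the bracket in \eqref{eq:remainder} is at least $(C\sin\tau-S\sqrt P\,|q|)^2\ge0$.
\end{proof}

\subsection{Spaces with curvature bounded from above}

We state the next result for sequences, because it will also be applied to nearly optimal plans.

\begin{prop}\label{prop:limit}
Let $(z_1^n,z_2^n)$ be a sequence in $(E\times E)^2$ whose side lengths converge to finite limits $r_1,r_2,\ell,\theta$.
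\begin{enumerate}
\item If $\limsup_nG_{1/j,1}(z_1^n,z_2^n)\le0$ for all integers $j\ge1$, then $r_2\le3r_1+\ell$.
\item If $\limsup_nG_{1/j,1/j}(z_1^n,z_2^n)\le0$ for all integers $j\ge1$, then $(1-\frac{r_1+r_2}\pi)\,\theta\le\ell$. If in addition $r_1+r_2+\ell<\pi$, then $\cos\frac{r_1+r_2}2\sin\frac\theta2\le\sin\frac\ell2$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For any quadrilateral, put $L:=r_1+r_2+\ell\ge\theta$. The triangle inequality gives $d(x_1,[y_1,y_2]_s)\le r_1+sL$ and $d(x_2,y_1)\le\ell+r_1$. Hence
\begin{equation}\label{eq:Gs1}
G_{s,1}\ge L\,(r_2-3r_1-\ell-sL).
\end{equation}
Take $s=1/j$, and let $n\to\infty$ and then $j\to\infty$.

(2) We may assume $\theta>0$. Suppose first that $r_1+r_2+\ell<\pi$. Then $\theta<\pi$, and for large $n$ the $n$-th quadrilateral has perimeter $<2\pi$. Let $(\bar z_1^n,\bar z_2^n)$ be a spherical quadrilateral given by (F3). Its diagonals are at least as long as the original ones, so (F2) yields
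\[
d(x_i^n,[y_1^n,y_2^n]_t)\le d(\bar x_i^n,[\bar y_1^n,\bar y_2^n]_t),\qquad i=1,2,\quad t\in[0,1].
\]
Thus $G_{t,t}(\bar z_1^n,\bar z_2^n)\le G_{t,t}(z_1^n,z_2^n)$. By compactness of $\Sp$, a subsequence of $(\bar z_1^n,\bar z_2^n)$ converges to a quadrilateral $(\bar z_1,\bar z_2)$ with sides $r_1,r_2,\ell,\theta$. Since $\theta<\pi$, the function $G_{t,t}$ is continuous at this quadrilateral, and so $G_{1/j,1/j}(\bar z_1,\bar z_2)\le0$ for all $j$. The first variation formula on $\Sp$ gives
\[
\lim_{t\downarrow0}G_{t,t}(\bar z_1,\bar z_2)=2\theta\,(r_1\cos\alpha_1+r_2\cos\alpha_2).
\]
So \eqref{eq:angles} holds, and Lemma \ref{lem:sphere} gives the sine inequality.

For the linear inequality we may assume $\sigma:=(r_1+r_2)/2<\pi/2$. If $\ell\ge\pi-2\sigma$, then $\theta\le\ell+2\sigma\le\pi\ell/(\pi-2\sigma)$. If $\ell<\pi-2\sigma$, the sine inequality gives
\[
\theta\le\omega(\ell):=2\arcsin\frac{\sin(\ell/2)}{\cos\sigma}.
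\]
The derivative $\omega'(\ell)=\cos(\ell/2)/\sqrt{\cos^2(\ell/2)-\sin^2\sigma}$ is nondecreasing, so $\omega$ is convex on $[0,\pi-2\sigma]$. Since $\omega(0)=0$ and $\omega(\pi-2\sigma)=\pi$, we again get $\theta\le\pi\ell/(\pi-2\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
The average of two optimal plans is optimal, so we may assume that both points lie in the support of one optimal plan $\gamma$. By \eqref{eq:exchange}, the pairs at which $G_{s,t}\le0$ for all rational $s,t\in(0,1]$ form a set of full $\gamma\otimes\gamma$-measure. Every point of $\supp\gamma\times\supp\gamma$ is a limit of such pairs, and Proposition \ref{prop:limit} applies.
\end{proof}

\section{Existence and uniqueness of the projection}\label{sec:exist}

Throughout this section, $(\gamma_n)$ is a sequence of admissible plans with $\sum_ne(\gamma_n)<\infty$. Such sequences always exist. By disintegration, we construct random variables $X,Y_1,Y_2,\dots$ such that $Z_n:=(X,Y_n)$ has law $\gamma_n$. Primes denote an independent copy of this whole family.

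\subsection{Bounds on the displacement}

\begin{lem}\label{lem:short}
Under \textup{(a)} or \textup{(b)},
\begin{equation}\label{eq:short}
\lim_{r\uparrow\pi/2}\ \limsup_{n\to\infty}\gamma_n(d>r)=0 .
\end{equation}
Under \textup{(b)}, $\gamma_n(d>r)\to0$ for every $r>R$, with $R$ as in Theorem \ref{thm:exist}.
\end{lem}

\begin{proof}
\emph{Case} (a). Lemma \ref{lem:barrier} applies to $\mu$-almost every $x$. Since $X'$ and $Y_n$ are independent, $d(X',Y_n)<\pi/2$ almost surely. Given $\xi>0$, the same lemma and dominated convergence provide $r_0\in(0,\pi/2)$ with $\PP(d(X,Y_n')>r_0)\le\xi^2$ for all $n$. Choose $r\in(0,\pi/2)$ such that $c:=2r^2-r_0^2-\pi^2/4>0$. We have
\[
G_{1,1}(Z_n,Z_n')=d^2(X,Y_n)+d^2(X',Y_n')-d^2(X,Y_n')-d^2(X',Y_n).
\]
This is at least $c$ on the event where $d(X,Y_n)>r$, $d(X',Y_n')>r$ and $d(X,Y_n')\le r_0$. By \eqref{eq:exchange} and Markov's inequality,
\[
\gamma_n(d>r)^2\le\xi^2+2e(\gamma_n)/c,
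\]
which proves \eqref{eq:short}.

\emph{Case} (b). We have $w+\rho<\pi/4$ and $\pi-4w-\rho>4\rho$, so $R<\pi/2$. Fix $r>R$, and choose $w'>w$ so close to $w$ that $4w'+5\rho<\pi$ and
\[
R':=w'+\rho+\frac{\pi\rho}{\pi-4w'-\rho}<r .
\]
By \eqref{eq:exchange} and the summability of $e(\gamma_n)$, almost surely $\limsup_nG_{s,t}(Z_n,Z_n')\le0$ for all rational $s,t\in(0,1]$. We claim that, for such an outcome, the event
\[
\Omega_n:=\{d(X,Y_n)\le w',\ d(X,X')\le\rho,\ d(X',Y_n')>r\}
\]
occurs only finitely often. Suppose that it occurs along a subsequence. By \eqref{eq:Gs1} with $s=1/2$, the distances $d(X',Y_n')$ are bounded along it. We may therefore assume that the side lengths of $(Z_n,Z_n')$ converge, with $r_1\le w'$, $\ell\le\rho$ and $r_2\ge r$. Proposition \ref{prop:limit} gives first $r_1+r_2\le4w'+\rho$, and then $\theta\le\pi\rho/(\pi-4w'-\rho)$. Hence $r_2\le r_1+\ell+\theta\le R'<r$, a contradiction.

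It follows that $\PP(\Omega_n)\to0$. On the other hand, conditioning on $Z_n'$ and using Markov's inequality,
\[
\PP(\Omega_n)\ge\gamma_n(d>r)\Bigl(m-\frac{\W^2+e(\gamma_n)}{w'^2}\Bigr).
\]
The last factor has a positive limit because $w'>\W/\sqrt m$. Thus $\gamma_n(d>r)\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exist}}

\emph{Existence.} Fix $r\in(0,\pi/2)$ and indices $n,j$, and let $A$ be the event $\{d(X,Y_n)\le r,\ d(X,Y_j)\le r\}$. Apply Lemma \ref{lem:exchange} to $\gamma=(\gamma_n+\gamma_j)/2$, with $s=t=1/2$ and $\Gamma=\frac14(Z_n,Z_j)_\#(\mathbf 1_A\PP)$. By (F4), $G_{1/2,1/2}(Z_n,Z_j)\ge\frac{k_r}2d^2(Y_n,Y_j)$ on $A$. Therefore
\[
\E\bigl[d^2(Y_n,Y_j)\mathbf 1_A\bigr]\le\frac4{k_r}\bigl(e(\gamma_n)+e(\gamma_j)\bigr).
\]
Together with \eqref{eq:short}, this shows that $(Y_n)$ is Cauchy in probability. A subsequence thus converges almost surely to some $Y$. By Fatou's lemma, $\E\,d^2(X,Y)\le\W^2$, and $\E\,g(Y)\le\int g\,d\nu$ for all l.s.c.\ convex $g\ge0$. So the law of $(X,Y)$ is an optimal plan.

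\emph{Uniqueness and regularity.} Let $\gamma$ be any optimal plan. Lemma \ref{lem:short}, applied to the constant sequence, shows that $\gamma(d<\pi/2)=1$. By \eqref{eq:lin}, the set $\supp\gamma\cap\{d<\pi/2\}$ is the graph of a map $T$. For $r<\pi/2$, the closed set $\supp\gamma\cap\{d\le r\}$ is the graph of a Lipschitz map, whose domain is closed because $E$ is complete. So $T$ is Borel and $\gamma=(\mathrm{id},T)_\#\mu$. Inequality \eqref{eq:lin} also gives
\[
\Bigl(\frac12-\frac{d(x_1,T(x_1))}\pi\Bigr)\,d(T(x_1),T(x_2))\le d(x_1,x_2).
\]
Hence $T$ is continuous on its domain, and then locally Lipschitz. The average of two optimal plans is optimal, so it is also induced by a map, which forces the two plans to coincide. This proves item (1).

Under (b), Lemma \ref{lem:short} shows that $\supp\gamma\subset\{d\le R\}$. The domain of $T$ is then closed and of full measure, so it equals $\supp\mu$. Item (2) follows from \eqref{eq:lin}.

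\emph{The constant under \eqref{eq:loc}.} The case $\ep=0$ is trivial, so let $\ep>0$. The sets
\[
D:=\bigcap_{x\in\supp\mu}\overline B(x,\ep)\supset\supp\nu,\qquad\widetilde D:=\bigcap_{y\in D}\overline B(y,\ep)\supset\supp\mu
\]
are closed and convex. Let $f$ be a maximizer in \eqref{eq:dual}. Setting $f=+\infty$ outside $D$ does not decrease $Qf$ and does not change $\int f\,d\nu$, so we may assume that this has been done. The function $f$ is bounded below on $D$, since $f\ge Qf(x_0)-d^2(x_0,\,\cdot\,)$ with $Qf(x_0)$ finite.

For $x\in\widetilde D$, (F4) shows that minimizing sequences of $f+d^2(x,\,\cdot\,)$ are Cauchy. This function therefore has a unique minimizer $J(x)\in D$. By Theorem \ref{thm:dual}(1) and \eqref{eq:weak}, $T=J$ holds $\mu$-almost everywhere.

Let $x_1,x_2\in\widetilde D$ and $y_i=J(x_i)$. Minimality and the convexity of $f$ give
\[
t\,G_{t,t}(z_1,z_2)\le f([y_1,y_2]_t)+f([y_1,y_2]_{1-t})-f(y_1)-f(y_2)\le0 .
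\]
Since $r_1,r_2\le\ep$, Proposition \ref{prop:limit}(2) yields $\theta\le2\arcsin(\sin(\ell/2)/\cos\ep)$ whenever $\ell<\pi-2\ep$. For arbitrary $x_1,x_2\in\widetilde D$, cut the geodesic $[x_1,x_2]\subset\widetilde D$ into $N$ equal pieces. For large $N$ we obtain
\[
d(J(x_1),J(x_2))\le2N\arcsin\frac{\sin(\ell/2N)}{\cos\ep}\xrightarrow[N\to\infty]{}\frac{\ell}{\cos\ep}.
\]
This proves the bound in item (3). Its optimality is shown in Section \ref{ex:const}. \qed

\section{Optimality of the results}\label{sec:examples}

We use the following observation several times. Let $\nu$ be concentrated on a closed arc of a great circle of $\Sp$, of length $<\pi$. Convex functions on the arc extend by $+\infty$ to convex functions on $\Sp$. So $\eta\lc\nu$ holds exactly when $\eta$ is concentrated on the arc and is dominated by $\nu$ in the one-dimensional convex order.

\subsection{The Lipschitz constants}\label{ex:const}

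Take $y_1,y_2$ on the equator at distance $\theta\in(0,\pi)$, and let $x_i$ lie at distance $r<\pi/2$ due north of $y_i$. Let $\mu=\frac12(\delta_{x_1}+\delta_{x_2})$ and $\nu=\frac12(\delta_{y_1}+\delta_{y_2})$. Since $y_i$ is the point of the equator nearest to $x_i$, the map $x_i\mapsto y_i$ is optimal. Here
\[
\sin(\ell/2)=\cos r\,\sin(\theta/2),
\]
so equality holds in \eqref{eq:sine}. As $\theta\to\pi$, we get $\theta/\ell\to\pi/(\pi-2r)$, so \eqref{eq:lin} is sharp for every $r$. For small $\theta$, the quantity in \eqref{eq:loc} is given by $\cos\ep=\cos r\cos\theta$. Keeping $\ep$ fixed and letting $\theta\to0$, we get $\theta/\ell\to1/\cos\ep$.

\subsection{Failure of uniqueness}

Let $x$ be the north pole, and let $[a,b]$ be a short arc of the equator with midpoint $c$. For $0<\lambda<1$, put $\mu=(1-\lambda)\delta_c+\lambda\delta_x$ and $\nu=\frac12(\delta_a+\delta_b)$. Every admissible plan costs at least $\lambda\pi^2/4$. Hence $(1-\lambda)\delta_c+\lambda\eta$ is a projection for every probability measure $\eta$ on $[a,b]$ with mean $c$. In this example $d\le\pi/2$ on $\supp\mu\times\supp\nu$, and $\mu\otimes\nu(d=\pi/2)=\lambda$ is arbitrarily small.

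\subsection{Splitting of mass}

Let $\pi/4<a<\pi/2$ and $b:=2\sqrt{\pi a}-a$, so that $a<b<\pi<a+b$. On a great circle through $x$, take $y_1$ and $y_2$ on opposite sides of $x$, at distances $a$ and $b$ from it. The arc $[y_1,y_2]$ has length $\theta=2\pi-a-b<\pi$. In the arclength $u\in[0,\theta]$ measured from $y_1$, the squared distance to $x$ is
\[
F(u)=\min(a+u,\,b+\theta-u)^2 .
\]
Since $(a+b)^2=4\pi a$, the chord of $F$ over $[0,\theta]$ is $u\mapsto a^2+2au$. Thus $F$ lies strictly above its chord on $(0,\theta)$.

Let $\mu=\delta_x$ and $\nu=(1-\lambda)\delta_{y_1}+\lambda\delta_{y_2}$ with $0<\lambda<1$. Every $\eta\lc\nu$ has the same mean as $\nu$, so $\nu$ is the only projection. The optimal plan is therefore not induced by a map.

As $a\downarrow\pi/4$ and $\lambda\to0$, we have $b/a\to3$ and $\W\to\pi/4$. So the factor $3$ in \eqref{eq:harnack} and the splitting threshold $D_\kappa/4$ are optimal. Taking $m=1$ and $\rho=0$ shows the same for the factor $4$ in (b). We make no such claim for the factor $5$. The weak transport formula of \cite[Theorem 2.1]{GMO26} also fails here: its value is $F(\lambda\theta)$, which is larger than $\W^2$.

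\subsection{Failure of existence}

If $E$ is proper, a projection always exists, because minimizing sequences are tight and the constraint is weakly closed. Without properness this is false.

Let $E$ be the metric graph with vertices $N,S,x,v_1,v_2,\dots$ and the following edges:
\begin{itemize}
\item $Nv_n$ and $Sv_n$, of length $\pi/2$;
\item $xv_n$, of length $\pi/2+1/n$;
\item $xN$ and $xS$, of length $\pi$.
\end{itemize}
This space is complete and separable. It is geodesic, because the distance between any two vertices is attained. All cycles have length at least $2\pi$, so triangles of perimeter $<2\pi$ are tripods, and $E$ is $\CAT(1)$.

Let $D$ be the union of the edges $Nv_n$ and $Sv_n$. It has diameter $\pi$, while a path through $x$ between two of its points has length $>\pi$. So $D$ is closed and convex. Put $\nu=\frac12(\delta_N+\delta_S)$. A convex function which is finite at $N$ and $S$ is finite and locally convex on each circle $Nv_nSv_k$, hence constant on $D$. Therefore $\eta\lc\nu$ if and only if $\eta(D)=1$. For $\mu=\delta_x$ we get $\W=d(x,D)=\pi/2$, and this value is not attained.

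\subsection{The class of dual potentials}

Parametrize an open half great circle of $\Sp$ by arclength $u\in(-\pi/2,\pi/2)$, and let $x$ be its midpoint. Let $\mu=\delta_x$, and let $\nu$ have a positive density on this arc and mean $\bar u\ne0$. Then (a) holds. By Lemma \ref{lem:barrier}, every $\eta\lc\nu$ is concentrated on the arc and has mean $\bar u$, so $\W^2=\bar u^2$.

Suppose that a maximizer $f$ in \eqref{eq:dual} were convex along all geodesics. Both inequalities in
\[
Qf(x)\le f(\bar u)+\bar u^2\le\int f\,d\nu+\bar u^2
\]
would be equalities. So $f$ would be affine on the arc, with slope $-2\bar u\ne0$. By lower semicontinuity, $f$ would be finite at the two endpoints. These are antipodal, so $f$ would be finite and locally convex on the whole great circle, hence constant there. This is a contradiction, and it explains the use of $D_\kappa$-convex functions in Theorem \ref{thm:dual}.

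\end{document}
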